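\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\V}{\mathbf V}
\newcommand{\Q}{\mathbf Q}
\newcommand{\K}{\mathbf K}
\newcommand{\M}{\mathcal M}
\newcommand{\Lg}{\mathcal L}
\newcommand{\KH}{\mathbf{CompHaus}}
\newcommand{\PosComp}{\mathbf{PosComp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\ISP}{\mathrm{ISP}}
\newcommand{\C}{\mathrm C}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Aut}{Aut}
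\DeclareMathOperator{\pr}{pr}

\title{Natural dualities above dimension zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Compact Hausdorff spaces and compact ordered spaces arise from Stone duality and Priestley duality by dropping zero-dimensionality, and both categories are dual to infinitary varieties. We prove that the same holds for the natural duality of \emph{every} finitely generated variety of lattice-based algebras. The dual variety has finitely many operations, one of countably infinite arity, and finitely many axioms. The dualizing object is the order complex. Without lattice operations the statement can fail, for topological reasons. We determine exactly when it holds for congruence-distributive varieties generated by a two-element algebra, and for finitely generated discriminator varieties.
\end{abstract}

\section{Introduction}

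A natural duality describes a finitely generated variety $\V$ by means of Stone spaces carrying closed relations and continuous, possibly partial, operations (see \cite{CD}). These structures obey certain universal Horn axioms, which also make sense on spaces of positive dimension. Their compact Hausdorff models form a category $\K(\V)$, of which we give an intrinsic definition in Section~\ref{s:models}. For Boolean algebras, $\K(\V)$ is the category $\KH$ of compact Hausdorff spaces. For bounded distributive lattices, it is the category $\PosComp$ of Nachbin's compact ordered spaces \cite{Nachbin}.

In these two cases $\K(\V)^\op$ is again a variety, provided that operations of infinite arity are allowed. For $\KH$ this is due to Duskin \cite{Duskin}; Isbell found generating operations \cite{Isbell}, and Marra and Reggio a finite axiomatization \cite{MR}. For $\PosComp$, Hofmann, Neves and Nora obtained a quasi-variety \cite{HNN}, and Abbadini showed that it is a variety \cite{Abb}; see \cite{AR} for a second proof and \cite{Thesis} for a finite axiomatization. Analogous theorems have recently been proved for metric compact Hausdorff spaces \cite{AH} and for metrically complete lattice-ordered groups \cite{AMS}. Each of these results treats a particular category, by means of real-valued functions. Kurz, Moshier and Jung \cite{KMJ} propose a systematic passage from zero-dimensional to continuous dualities, whose algebraic side consists of lattices with a proximity relation. This leaves the following question.
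\begin{quote}
Which natural dualities remain equational above dimension zero?
\end{quote}

Let us say that $\V$ \emph{lifts} if $\K(\V)^\op$ is equivalent to a possibly infinitary variety. An algebra is \emph{lattice-based} if two of its operations make it a lattice. The lattice need not be distributive, and the other operations need not be monotone. We take the signature of such algebras to be finite. This loses nothing, since a clone on a finite set that contains a majority operation is finitely generated.

\begin{theorem}[Main result]\label{t:main}
Every finitely generated variety $\V$ of lattice-based algebras lifts. More precisely, $\K(\V)$ is dually equivalent to a variety $\V_\infty$ which is defined by finitely many equations, and whose operation symbols are those of $\V$, two unary ones, and one of countably infinite arity. Unless $\V$ is trivial, $\K(\V)$ is not dually equivalent to a finitary variety.
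\end{theorem}

Besides $\KH$ and $\PosComp$, this covers the compact versions of the dualities for De Morgan, Kleene and Stone algebras, and for all finitely generated varieties of lattices, ortholattices, Heyting algebras, modal algebras and MV-algebras. The dualizing object assigns to each finite algebra $A$ the geometric realization $|A|$ of its order complex. When $A$ has two elements, $|A|$ is $[0,1]$.

In dimension zero, a majority term is enough to obtain a natural duality \cite{CD}. It is not enough here, even together with a semilattice operation. The next theorem locates the boundary in two classes. Its second part deals with the quasi-primal dualities of Keimel and Werner \cite{KW}, and rests on a theorem of Oliver about group actions on discs.

\begin{theorem}\label{t:boundary}\leavevmode
\begin{enumerate}
\item A congruence-distributive variety generated by a two-element algebra lifts if and only if both lattice operations are term operations of that algebra.
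\item A finitely generated discriminator variety lifts if and only if every automorphism of each of its simple members has a fixed point.
\end{enumerate}
\end{theorem}

\subsection{The strategy}

The plan of the proof of Theorem~\ref{t:main} is adapted from \cite{MR,Abb}.
\begin{enumerate}
\item We represent the points of $|A|$ as decreasing step functions with values in $A$, and extend the operations of $A$ to $|A|$ by a sorting procedure. Two further operations recover the values of a step function, and a third computes limits.
\item Using J\'onsson's Lemma, we show that the subalgebras of products of the algebras $|A|$ form a variety.
\item We set up a dual adjunction and prove that its two units are isomorphisms. The key step is an Urysohn lemma, valid in every compact model, for functions with values in order complexes.
\end{enumerate}
Theorem~\ref{t:boundary} is proved in Sections~\ref{s:fail} and~\ref{s:disc}.

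\section{The category $\K(\Q)$ of compact models}\label{s:models}

We use two classical results of universal algebra.

\emph{J\'onsson's Lemma} \cite{Jonsson}. Let $N\le\prod_{j\in J}N_j$ be a finitary algebra with distributive congruence lattice, and let $N/\theta$ be subdirectly irreducible. Then there is an ultrafilter on $J$ such that any two elements of $N$ that agree on one of its members are $\theta$-related.

\emph{The Baker--Pixley Theorem} \cite{BP}. In the presence of a majority term, if $n\ge1$ and $R\le A_1\times\dots\times A_n$, then $a\in R$ whenever $(a_i,a_j)\in\pr_{ij}[R]$ for all $i,j$.

We work with a quasi-variety $\Q=\ISP(\M)$, where $\M$ is a finite set of nonempty finite algebras that includes a one-element algebra. By J\'onsson's Lemma, every finitely generated congruence-distributive variety has this form. Let $\Q_\fin$ be the category of finite members of $\Q$. When there are no constant symbols we admit the empty algebra, so that $\Q_\fin$ has finite limits.

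\begin{definition}
A \emph{compact model} is a functor $X\colon\Q_\fin\to\KH$ that preserves finite limits. Compact models and natural transformations form the category $\K(\Q)$.
\end{definition}

Limits in $\K(\Q)$ are computed pointwise. Each $B\in\Q$ yields the compact model $\hom(B,-)$, with the topology of pointwise convergence; this is the natural dual of $B$.

\begin{remark}
Let $T$ be a universal Horn theory in a finite signature. Suppose that its finitely generated models are finite, and form a category dual to $\Q_\fin$. By Gabriel--Ulmer duality \cite{AdR}, $\Q_\fin$ is then the finite limit theory of $T$. Hence $\K(\Q)$ is equivalent to the category of compact Hausdorff models of $T$, with closed relations and continuous operations. Up to the conventions on empty and one-element structures, this applies to the Horn theory of any strongly dualizing structure of finite type. The usual dualities for finite algebras give, for instance, the following table.
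\begin{center}
\begin{tabular}{l|l}
$\Q$ & objects of $\K(\Q)$\\\hline
Boolean algebras & compact Hausdorff spaces\\
bounded distributive lattices & compact ordered spaces\\
De Morgan algebras & the same, with a continuous antitone involution\\
three-valued MV-algebras & compact Hausdorff spaces with a closed subspace
\end{tabular}
\end{center}
\end{remark}

Let $X$ be a compact model. For $R\le A$ we regard $X(R)$ as a closed subspace of $X(A)$. Since $X$ preserves intersections, each $x\in X(A)$ has a least subalgebra $\tp x\le A$ with $x\in X(\tp x)$, which we call its \emph{type}. Since $X$ preserves inverse images,
\begin{equation}\label{e:type}
\tp{X(h)x}=h[\tp x]\qquad\text{for every homomorphism }h\colon A\to B .
\end{equation}
Let $X_0$ be the disjoint union of the spaces $X(M)$, $M\in\M$. It is a nonempty compact Hausdorff space. If $x\in X(M)$, we call $M_x=M$ the \emph{sort} of $x$. A tuple $(x_1,\dots,x_n)$ in $X_0$ is a point of $X(\prod M_{x_i})$, so it has a type $\tp{x_1,\dots,x_n}$. By \eqref{e:type}, this type projects onto the type of every subtuple.

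\begin{lemma}\label{l:morphisms}
Suppose that $\Q$ has a majority term. The morphisms $X\to Y$ correspond bijectively to the continuous sort-preserving maps $\varphi\colon X_0\to Y_0$ such that $\tp{\varphi x,\varphi y}\subseteq\tp{x,y}$ for all $x,y\in X_0$.
\end{lemma}
\begin{proof}
A morphism restricts to such a map by naturality. Conversely, let $\varphi$ be given. Identify $A\in\Q_\fin$ with its image in $\prod_{h\colon A\to M}M$, where $M$ ranges over $\M$. For $x\in X(A)$, the tuple $(X(h)x)_h$ has type contained in $A$. By \eqref{e:type} and the Baker--Pixley Theorem, so does $(\varphi X(h)x)_h$. Hence there is a unique $\varphi_A(x)\in Y(A)$ with $Y(h)\varphi_A(x)=\varphi X(h)x$ for all $h$. These equations show that $\varphi_A$ is continuous, that it is natural in $A$, and that it is the only possible extension of $\varphi$.
\end{proof}

\section{The algebras $|A|$}\label{s:algebras}

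From here to the end of Section~\ref{s:alg}, all algebras are lattice-based, and $\Lg$ is the signature of $\Q$.

\subsection{The space $|A|$}

Let $A$ be a finite $\Lg$-algebra. A \emph{step function} is a map $(0,1]\to A$ that is constant on the parts of a finite partition into intervals $(s,t]$. Let $|A|$ be the lattice of antitone step functions, ordered pointwise. We identify the elements of $A$ with the constant functions, and call them \emph{vertices}. An element of $|A|$ is a chain in $A$ with positive weights of sum $1$, so $|A|$ is the geometric realization of the order complex of $A$. Its structure of topological lattice was studied by Bergman \cite{Bergman}.

For $g\in|A|$ and $0\le\eps\le1$, put $g^{+\eps}(t)=g(t-\eps)$ and $g^{-\eps}(t)=g(t+\eps)$. Here $g(s)$ is read as the top of $A$ if $s\le0$, and as the bottom if $s>1$. Both shifts preserve $\land$ and $\lor$. Define
\[
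\hat g(a)=\max\bigl(\{0\}\cup\{t\mid a\le g(t)\}\bigr),\qquad d(g,h)=\max_{a\in A}\,\lvert\hat g(a)-\hat h(a)\rvert .
\]
Then $a\le g(t)$ if and only if $t\le\hat g(a)$. For nonempty $A$, the map $g\mapsto\hat g$ is an order isomorphism onto the set of maps $A\to[0,1]$ that send the bottom to $1$ and binary joins to minima. This set is closed, so $(|A|,d)$ is a compact metric space. Since $\widehat{g^{+\eps}}=\min\{1,\hat g+\eps\}$, we have
\begin{equation}\label{e:dist}
\begin{aligned}
d(g,h)\le\eps&\iff h\le g^{+\eps}\text{ and }g\le h^{+\eps}\iff g^{-\eps}\le h\le g^{+\eps}\\
&\iff h(t+\eps)\le g(t)\text{ and }g(t+\eps)\le h(t)\text{ for }0<t\le1-\eps .
\end{aligned}
\end{equation}
A homomorphism $k\colon A\to B$ induces by composition a map $|k|\colon|A|\to|B|$, which is non-expansive by \eqref{e:dist}. This construction preserves finite products and equalizers. Hence $I(A)=|A|$ defines a compact model $I$.

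\subsection{The operations}

Let $\lambda$ be Lebesgue measure. For an arbitrary step function $g$, define its \emph{sorted version} by
\[
g^*(t)=\bigvee\Bigl\{\bigwedge g[E]\Bigm| E\subseteq(0,1]\text{ Borel},\ \lambda(E)\ge t\Bigr\}.
\]
It suffices to use the finitely many sets $E=g^{-1}[F]$ with $F\subseteq A$, so $g^*\in|A|$. If $g$ is antitone, then $g^*=g$. Sorting commutes with lattice homomorphisms.

\begin{definition}
We equip $|A|$ with the following operations.
\begin{enumerate}
\item For $f\in\Lg$, the element $f(g_1,\dots,g_n)$ is the sorted version of $t\mapsto f(g_1(t),\dots,g_n(t))$.
\item $(\ell g)(t)=g(t/2)$ and $(rg)(t)=g((1+t)/2)$.
\item $\tau_n(g,h)=(h\land g^{+\eps})\lor g^{-\eps}$, where $n\ge0$ and $\eps=2^{-n}$.
\item $\delta(g_0,g_1,\dots)=\lim_n\rho_n$, where $\rho_0=g_0$ and $\rho_{n+1}=\tau_n(\rho_n,g_{n+1})$.
\end{enumerate}
We put $\Lg_0=\Lg\cup\{\ell,r,\tau_0,\tau_1,\dots\}$ and $\Lg_\infty=\Lg_0\cup\{\delta\}$. In any $\Lg_0$-algebra, $x\approx_ny$ abbreviates the equation $\tau_n(x,y)=y$.
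\end{definition}

By \eqref{e:dist},
\begin{equation}\label{e:tau}
d(g,\tau_n(g,h))\le2^{-n},\qquad\text{and}\qquad g\approx_nh\iff d(g,h)\le2^{-n}.
\end{equation}
Thus the limit defining $\delta$ exists, uniformly in the arguments. It equals $\lim g_n$ whenever $d(g_n,g_{n+1})\le2^{-n}$ for all $n$. Monotone operations of $\Lg$ act pointwise, and the vertices form an $\Lg$-subalgebra equal to $A$.

\begin{remark}
For the two-element Boolean algebra we get $[0,1]$, with $\lnot x=1-x$, $\ell x=\min\{2x,1\}$ and $rx=\max\{2x-1,0\}$. The last two are Freyd's zoom operations \cite{Freyd}. The idea of computing limits through truncations is taken from \cite{HNN,Abb,AMS}.
\end{remark}

\begin{lemma}\label{l:natural}
The operations of $|A|$ are continuous, and each $|k|$ is an $\Lg_\infty$-homomorphism.
\end{lemma}
\begin{proof}
Suppose that two step functions $g,h$ differ on a set of measure at most $\eps$. Every set of measure at least $t+\eps$ contains a set of measure at least $t$ on which they agree, so $d(g^*,h^*)\le\eps$. Conversely, if $g,h\in|A|$ and $g(t)\ne h(t)$, then $t$ lies between $\hat g(a)$ and $\hat h(a)$ for some $a$. So they differ on a set of measure at most $\#A\cdot d(g,h)$. Hence the topology of $|A|$ is that of convergence in measure, and sorting is continuous for this convergence. The continuity of the finitary operations follows, and $\delta$ is a uniform limit of continuous maps.

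The finitary operations commute with $|k|$ by their definitions. In the case of $\tau_n$, note that the top introduced by the shift occurs only in a meet, and the bottom only in a join. Finally, $|k|$ preserves $\delta$ by continuity.
\end{proof}

\begin{remark}\label{r:complete}
Give products of algebras $|A|$ the supremum metric. By \eqref{e:tau}, every $\Lg_0$-homomorphism between subalgebras of such products is uniformly continuous. Every $\Lg_\infty$-subalgebra of such a product is complete, because a Cauchy sequence has a subsequence whose limit is computed by $\delta$.
\end{remark}

A \emph{dyadic interval} is one of the form $(j2^{-m},(j+1)2^{-m}]$. For each dyadic interval $J\subseteq(0,1]$, a suitable composite $z_J$ of $\ell$ and $r$ restricts a function to $J$ and rescales it. An element of $|A|$ is \emph{dyadic} if it jumps only at dyadic rationals. Such elements are dense.

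If a vertex $a$ satisfies $a\ge g$, then $\tau_m(g,a)$ is obtained by moving the graph of $g$ to the right by $2^{-m}$ and filling the gap with $a$. By iteration we obtain $\Lg_0$-terms $c_m$ such that, for vertices $a_1\ge\dots\ge a_{2^m}$,
\begin{equation}\label{e:dyadic}
c_m(a_1,\dots,a_{2^m})\text{ has the value $a_i$ on the $i$-th dyadic interval of length }2^{-m}.
\end{equation}

\begin{lemma}\label{l:sub}
Let $A$ and $B$ be finite $\Lg$-algebras.
\begin{enumerate}
\item Let $N$ be an $\Lg_0$-subalgebra of $|A|$, and let $R\le A$ be its algebra of vertices. Then $N\subseteq|R|$, and $N$ contains the dyadic elements of $|R|$. If $N$ is closed under $\delta$, then $N=|R|$.
\item Every homomorphism $|A|\to|B|$ is $|k|$ for a homomorphism $k\colon A\to B$.
\item If $B$ is subdirectly irreducible, then so is the $\Lg_0$-algebra $|B|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Each value of $g\in N$ has the form $z_Jg$, so it lies in $R$. The rest follows from \eqref{e:dyadic} and Remark~\ref{r:complete}.

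(2) The vertices are the fixed points of $\ell$, so the homomorphism restricts to some $k\colon A\to B$. It agrees with $|k|$ on dyadic elements by \eqref{e:dyadic}, and everywhere by continuity.

(3) Any two distinct elements are sent to distinct vertices by some $z_J$. So every nontrivial congruence of $|B|$ contains the least nontrivial congruence of $B$.
\end{proof}

In particular, by (1), $|k|$ is surjective whenever $k$ is.

\section{The variety $\V_\infty$}

\begin{definition}
$\Q_\infty$ is the class of $\Lg_\infty$-algebras $\ISP\{|M|\mid M\in\M\}$.
\end{definition}

This class contains $|A|$ for every $A\in\Q_\fin$. In this section $\Q=\V$ is a variety, and our aim is the following theorem. Axioms (A1)--(A3) are modelled on those of \cite{Abb}.

\begin{theorem}\label{t:axioms}
An $\Lg_\infty$-algebra belongs to $\V_\infty$ if and only if it satisfies the following equations.
\begin{enumerate}
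\item[\textup{(A0)}] The $\Lg_0$-equations that hold in all the algebras $|M|$, $M\in\M$.
\item[\textup{(A1)}] $\rho_{n+1}(x_0,\dots,x_{n+1})\approx_n\delta(x_0,x_1,\dots)$, for each $n\ge0$.
\item[\textup{(A2)}] $\delta(x,x,\dots)=x$.
\item[\textup{(A3)}] $\delta(\tau_1(x,y),\tau_2(x,y),\tau_3(x,y),\dots)=x$.
\end{enumerate}
\end{theorem}

\subsection{Subdirectly irreducible models of (A0)}

By \eqref{e:tau}, the equations (A0) include $x\approx_nx$ and $x\approx_n\tau_{n+1}(\tau_{n+1}(x,y),z)$. So in every model of (A0) the relations $\approx_n$ are reflexive, and
\begin{equation}\label{e:triangle}
x\approx_{n+1}y\approx_{n+1}z\quad\text{implies}\quad x\approx_nz .
\end{equation}

\begin{lemma}\label{l:si}
Let $N$ be a subdirectly irreducible $\Lg_0$-algebra satisfying \textup{(A0)}. There are $A\in\V_\fin$ and an $\Lg_0$-homomorphism $N\to|A|$ such that any two elements $x,y$ with the same image satisfy $x\approx_ny$ for all $n$.
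\end{lemma}
\begin{proof}
By J\'onsson's Lemma and the finiteness of $\M$, we have $N=P/\theta$, where $P$ is a subalgebra of an ultrapower of some $|M|$. We regard $|M|$ as a subalgebra of the ultrapower. Taking limits along the ultrafilter defines an $\Lg_0$-homomorphism $\st\colon P\to|M|$. Let $R$ be the algebra of vertices of its image. By Lemma~\ref{l:sub}, $\st$ takes values in $|R|$.

Let $p\in P$. If $\st p$ has the constant value $a$ on an open interval containing the closure of a dyadic interval $J$, then $z_Jp=a$ holds in the ultrapower. Indeed, by \eqref{e:dist}, every function close enough to $\st p$ equals $a$ on $J$. Consequently $R\subseteq P$. By \eqref{e:dyadic}, $P$ contains all dyadic elements of $|R|$.

The restriction of $\theta$ to $R$ is a congruence of $R$. Let $\pi\colon R\to A$ be the quotient map. Since $\V$ is a variety, $A\in\V_\fin$. Put $\varphi=|\pi|\circ\st\colon P\to|A|$.

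Suppose that $p\mathrel\theta q$. All but finitely many $t$ lie in an interval $J$ to which the observation above applies for both $p$ and $q$. For such $t$, the vertices $(\st p)(t)=z_Jp$ and $(\st q)(t)=z_Jq$ are $\theta$-related. Hence $\varphi p=\varphi q$, and so $\varphi$ factors through $N$.

Now suppose that $\varphi p=\varphi q$, and fix $n$. Choose dyadic $p',q'\in|R|$ at distance less than $2^{-n-3}$ from $\st p$ and $\st q$, respectively. Then $p\approx_{n+2}p'$ and $q'\approx_{n+2}q$ in $P$. Moreover $d(\varphi p',\varphi q')\le2^{-n-2}$, so the dyadic elements $\tau_{n+2}(p',q')$ and $q'$ have the same image under $|\pi|$. By \eqref{e:dyadic}, they are values of a single term $c_m$ at $\theta$-related tuples of vertices. Therefore they are $\theta$-related. Thus in $N$ we have $p\approx_{n+2}p'\approx_{n+2}q'\approx_{n+2}q$, and \eqref{e:triangle} gives $p\approx_nq$.
\end{proof}

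\begin{proof}[Proof of Theorem~\ref{t:axioms}]
The axioms hold in each $|M|$ by \eqref{e:tau}. For (A3), note that the argument of index $n$ lies within $2^{-n-1}$ of $x$, and hence within $2^{-n}$ of the next argument.

Conversely, let $N$ satisfy the axioms, and let $x\ne y$ in $N$. By (A2) and (A3), there is $n$ with $\tau_n(x,y)\ne y$. This inequality persists in some subdirectly irreducible quotient of the $\Lg_0$-reduct of $N$. Lemma~\ref{l:si} then gives $A\in\V_\fin$ and an $\Lg_0$-homomorphism $\varphi\colon N\to|A|$ with $\varphi x\ne\varphi y$. By (A1), $\varphi\delta(x_0,x_1,\dots)$ is the limit of $\rho_m(\varphi x_0,\dots,\varphi x_m)$, so $\varphi$ preserves $\delta$. Hence $N$ embeds into a product of members of $\V_\infty$.
\end{proof}

\subsection{Finitely many operations and axioms suffice}

We now use infinite terms to combine the countably many axioms above.

\begin{theorem}\label{t:finite}
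In $\V_\infty$, each $\tau_n$ is a term in $\land,\lor,\delta$. In the finite signature $\Lg\cup\{\ell,r,\delta\}$, the variety $\V_\infty$ is defined by the lattice axioms and four further equations.
\end{theorem}
\begin{proof}
Let $\eps=2^{-n}$, and let $\pi_n(g,h)=\delta(g,\dots,g,h,h,\dots)$, with $n+2$ copies of $g$. The successive shifts add up to $\sum_{m>n}2^{-m}=\eps$. Hence $\pi_n(g,h)=h\land g^{+\eps}$ if $g\le h$, and $\pi_n(g,h)=h\lor g^{-\eps}$ if $g\ge h$. For arbitrary $g,h$ it follows that
\[
\tau_n(g,h)=k\lor\pi_n(g,g\land k),\qquad\text{where }k=h\land\pi_n(g,g\lor h).
\]
So we may treat $\tau_n$ as an abbreviation. By Theorem~\ref{t:axioms}, $\V_\infty$ is then defined by the lattice axioms and a sequence of inequalities $p_n\le q_n$, $n\ge0$.

For $\mathbf z=(z_0,z_1,\dots)$, define the term $\sigma(x;\mathbf z)=\delta(s_0,s_1,\dots)$, where $s_0=x$ and $s_{n+1}=s_n\lor\tau_n(x,x\lor z_n)$. In $|M|$ we have $d(s_n,s_{n+1})\le2^{-n}$, so
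\begin{equation}\label{e:sigma}
\sigma(x;\mathbf z)=\bigvee_{n\ge0}\bigl((x\lor z_n)\land x^{+2^{-n}}\bigr).
\end{equation}
Consider the following axioms, in which $x$ and the $y_n$ are new variables.
\begin{enumerate}
\item[(B1)] $\sigma(x;x,x,\dots)=x$.
\item[(B2)] $x\lor z_0\le\sigma(x;\mathbf z)$.
\item[(B3)] $\sigma(x;\mathbf z)\le\sigma(w;w,z_0,z_1,\dots)$, where $w=\sigma(x;x,z_0,z_1,\dots)$.
\item[(B4)] $\sigma\bigl(x;((p_n\land y_n)\lor x)_n\bigr)\le\sigma\bigl(x;((q_n\land y_n)\lor x)_n\bigr)$.
\end{enumerate}
By \eqref{e:sigma}, (B1), (B2) and (B4) hold in $|M|$. For (B3), put $\eta=2^{-n-1}$. Then $w\ge(x\lor z_n)\land x^{+\eta}$, and therefore $(w\lor z_n)\land w^{+\eta}\ge(x\lor z_n)\land x^{+2\eta}$, as required.

Conversely, assume the lattice axioms and (B1)--(B4). Write $\sigma_n(x,y)$ for $\sigma(x;\mathbf z)$, where $z_n=y$ and all other entries are $x$. We claim that $\sigma_n(x,y)\le x$ implies $y\le x$. For $n=0$, use (B2). If $\sigma_{n+1}(x,y)\le x$, then equality holds by (B2), and (B3) gives $\sigma_n(x,y)\le x$. This proves the claim by induction.

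In (B4), substitute $p_n$ for $y_n$, and $q_n$ for $x$ and for all the other $y_m$. By (B1) we get $\sigma_n(q_n,p_n\lor q_n)\le q_n$. The claim yields $p_n\le q_n$.
\end{proof}

\section{The dual adjunction between $\K(\Q)$ and $\Q_\infty$}

We return to a lattice-based quasi-variety $\Q$. For a compact model $X$, let $\C(X)$ be the set of morphisms $X\to I$. By Lemma~\ref{l:morphisms}, its elements are the continuous maps $F$ on $X_0$ such that $F(x)\in|M_x|$ and
\begin{equation}\label{e:C}
(F(x)(t),F(y)(t))\in\tp{x,y}\qquad\text{for all }x,y\in X_0\text{ and }t\in(0,1].
\end{equation}
By Lemma~\ref{l:natural}, $\C(X)$ is a subalgebra of $\prod_{x\in X_0}|M_x|$. So $\C(X)\in\Q_\infty$.

For $N\in\Q_\infty$, let $\Spec(N)(A)=\hom(N,|A|)$. This is a closed subspace of $|A|^N$, because the operations are continuous. Since $A\mapsto|A|$ preserves finite limits, $\Spec(N)$ is a compact model.

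Morphisms $X\to\Spec(N)$ and homomorphisms $N\to\C(X)$ both amount to natural families of maps $X(A)\times N\to|A|$ that are continuous in the first variable and homomorphic in the second. We thus have a dual adjunction, whose units are the evaluation maps
\[
\eta_X\colon X\to\Spec\C(X),\quad x\mapsto\ev_x,\qquad\qquad e_N\colon N\to\C\Spec(N),\quad a\mapsto\ev_a .
\]

\section{Every compact model is fixed}

This section is devoted to the following statement.

\begin{theorem}\label{t:eta}
For every compact model $X$, the unit $\eta_X$ is an isomorphism.
\end{theorem}

\subsection{An Urysohn lemma for compact models}

A \emph{section} is an element $s$ of the lattice $\prod_{x\in X_0}M_x$. It is \emph{compatible} if $(s(x),s(y))\in\tp{x,y}$ for all $x,y$. Compatible sections are closed under nonempty meets and joins. A section $s$ is \emph{upper semicontinuous} (usc) if each $x$ has a neighbourhood in $X(M_x)$ on which $s\le s(x)$. \emph{Lower semicontinuous} (lsc) sections are defined dually. For $a\in M$, the set $\{x\in X(M)\mid s(x)\ge a\}$ is closed if $s$ is usc, and open if $s$ is lsc.

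In a compact ordered space, the usc and lsc compatible sections are the closed and the open upper sets. They will play the role that these sets have in Nachbin's theory \cite{Nachbin}.

\begin{lemma}\label{l:extend}
For every $(a_1,\dots,a_n)\in\tp{x_1,\dots,x_n}$ there is a compatible section $s$ with $s(x_i)=a_i$ for all $i$.
\end{lemma}
\begin{proof}
For each finite tuple $\mathbf y$ extending $(x_1,\dots,x_n)$, consider the sections $s$ with $s(\mathbf y)\in\tp{\mathbf y}$ and $s(x_i)=a_i$. By \eqref{e:type}, these sets are nonempty and form a downward directed family. They are closed in the compact space $\prod M_x$, so they have a common element.
\end{proof}

\begin{lemma}\label{l:closure}
If a usc section $u$ lies below some compatible section, then the least compatible section $\overline u$ above $u$ is usc. Dually, if an lsc section $v$ lies above some compatible section, then the greatest compatible section $v^\circ$ below $v$ is lsc.
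\end{lemma}
\begin{proof}
Fix a sort $M'$. Consider the finitely many triples $(M,R,a)$ with $M\in\M$, $R\le M\times M'$ and $a\in M$ for which the set
\[
\{b\in M'\mid(a',b)\in R\text{ for some }a'\ge a\}
\]
is nonempty. This set is closed under meets; let $R[a]$ be its least element. Put
\[
Y_{R,a}=\{y\in X(M')\mid(x,y)\in X(R)\text{ for some }x\in X(M)\text{ with }u(x)\ge a\}.
\]
This is the projection of a compact set, so it is closed. We claim that
\[
\overline u(y)=\bigvee\{R[a]\mid y\in Y_{R,a}\}\qquad\text{for }y\in X(M').
\]
If $x$ witnesses $y\in Y_{R,a}$, then $(\overline u(x),\overline u(y))\in\tp{x,y}\subseteq R$ and $\overline u(x)\ge a$. So $R[a]\le\overline u(y)$. For the other inequality, let $s_x$ be the least compatible section with $s_x(x)\ge u(x)$. Then $\overline u=\bigvee_xs_x$. By Lemma~\ref{l:extend}, $s_x(y)=R[a]$ for $R=\tp{x,y}$ and $a=u(x)$, and $y\in Y_{R,a}$ for this choice. The claim follows.

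Points near $y$ belong to no set $Y_{R,a}$ other than those containing $y$. Hence $\overline u$ is usc. The second assertion is the order dual of the first.
\end{proof}

\begin{lemma}\label{l:insert}
Let $u\le v$ be compatible sections, with $u$ usc and $v$ lsc. There are compatible sections $v'$ and $u'$, with $v'$ lsc and $u'$ usc, such that $u\le v'\le u'\le v$.
\end{lemma}
\begin{proof}
For each $M\in\M$ and $a\in M$, choose an open set $U_a\subseteq X(M)$ with
\[
\{u\ge a\}\subseteq U_a\subseteq\operatorname{cl}U_a\subseteq\{v\ge a\}.
\]
Put $g(x)=\bigvee\{a\mid x\in U_a\}$ and $h(x)=\bigvee\{a\mid x\in\operatorname{cl}U_a\}$. Then $g$ is lsc, $h$ is usc, and $u\le g\le h\le v$. By Lemma~\ref{l:closure}, we can take $v'=g^\circ$ and $u'=\overline h$.
\end{proof}

\begin{theorem}[Urysohn's Lemma for compact models]\label{t:urysohn}
For every nonempty tuple $\mathbf x=(x_1,\dots,x_n)$ in $X_0$, the map $\ev_{\mathbf x}\colon\C(X)\to|\tp{\mathbf x}|$ is surjective.
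\end{theorem}
\begin{proof}
By Lemma~\ref{l:sub}(1), it suffices to attain each vertex $(a_1,\dots,a_n)\in\tp{\mathbf x}$. Choose $s$ as in Lemma~\ref{l:extend}. Replacing $s$ by the bottom outside $\{x_1,\dots,x_n\}$ gives a usc section below $s$. Replacing it by the top gives an lsc section above $s$. By Lemma~\ref{l:closure}, we obtain compatible sections $u_1\le s\le v_0$, with $u_1$ usc and $v_0$ lsc, such that $u_1(x_i)=a_i=v_0(x_i)$.

We apply Lemma~\ref{l:insert} repeatedly, at the midpoints of consecutive indices. This gives compatible lsc sections $v_q$ for dyadic $q\in[0,1)$, and compatible usc sections $u_q$ for dyadic $q\in(0,1]$, such that
\[
v_q\le u_q\quad(0<q<1),\qquad\qquad u_{q'}\le v_q\quad(q<q').
\]
Define
\[
F(x)(t)=\bigwedge_{q<t}v_q(x).
\]
The elements $v_q(x)$ decrease with $q$ and lie in a finite lattice, so this meet is attained. Hence $F(x)\in|M_x|$. Condition \eqref{e:C} holds because the $v_q$ are compatible. Moreover, $F(x_i)$ is the vertex $a_i$.

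It remains to prove that $F$ is continuous. Fix $x$ and $\eps=2^{-m}$. For all $y$ in some neighbourhood of $x$, we have $u_q(y)\le u_q(x)$ and $v_q(y)\ge v_q(x)$ for all $q\in\{\eps,2\eps,\dots,1-\eps\}$. Given $0<t\le1-\eps$, choose such a $q$ with $t\le q<t+\eps$. Then
\begin{gather*}
F(y)(t+\eps)\le v_q(y)\le u_q(y)\le u_q(x)\le F(x)(t),\\
F(x)(t+\eps)\le v_q(x)\le v_q(y)\le F(y)(t).
\end{gather*}
By \eqref{e:dist}, $d(F(x),F(y))\le\eps$.
\end{proof}

\subsection{The unit $\eta_X$ is surjective}

\begin{proposition}\label{p:surj}
For $M\in\M$, every homomorphism $\varphi\colon\C(X)\to|M|$ is the evaluation at a point of $X(M)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{l:sub}(1), the image of $\varphi$ is $|B|$ for some $B\le M$. Choose subdirectly irreducible quotients $B_1,\dots,B_n$ of $B$ that separate its points, with $n=0$ if $\#B\le1$. They need not belong to $\Q$. We obtain surjections $\varphi_i\colon\C(X)\to|B_i|$ whose kernels intersect in $\ker\varphi$.

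By Lemma~\ref{l:sub}(3) and J\'onsson's Lemma, there is an ultrafilter on $X_0$ such that $\varphi_i$ identifies any two functions agreeing on one of its members. Let $x_i$ be its limit. Suppose that $F(x_i)=G(x_i)$. For each $m$, the functions $\tau_m(F,G)$ and $G$ agree near $x_i$, so $\varphi_iF\approx_m\varphi_iG$. Hence $\varphi_iF=\varphi_iG$.

Let $x_0$ be any point of $X_0$, and put $\mathbf x=(x_0,\dots,x_n)$. We have shown that $\ker\ev_{\mathbf x}\subseteq\ker\varphi$. By Theorem~\ref{t:urysohn} and Lemma~\ref{l:sub}(2), $\varphi=|k|\circ\ev_{\mathbf x}$ for some homomorphism $k\colon\tp{\mathbf x}\to M$. By naturality, $\varphi$ is the evaluation at $X(k)\mathbf x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:eta}]
By Theorem~\ref{t:urysohn}, $\tp{\ev_x,\ev_y}=\tp{x,y}$ for all $x,y\in X_0$. Two points of the same sort are equal exactly when their type is contained in the diagonal. So $\eta_X$ is injective on $X_0$. By Proposition~\ref{p:surj} and compactness, it is a homeomorphism onto $(\Spec\C(X))_0$. Its inverse defines a morphism by Lemma~\ref{l:morphisms}.
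\end{proof}

\section{Every algebra in $\Q_\infty$ is fixed}\label{s:alg}

\begin{theorem}\label{t:e}
For every $N\in\Q_\infty$, the unit $e_N$ is an isomorphism.
\end{theorem}
\begin{proof}
Injectivity holds by the definition of $\Q_\infty$. Put $X=\Spec(N)$, and regard $N$ as a subalgebra of $\C(X)$. We follow the lattice proof of the Stone--Weierstrass Theorem.

Let $F\in\C(X)$ and $0<\eps<1$. For $x,y\in X_0$, the type $\tp{x,y}$ is the least $R$ such that the homomorphism $(x,y)\colon N\to|M_x\times M_y|$ takes values in $|R|$. By Lemma~\ref{l:sub}(1), its image is exactly $|\tp{x,y}|$. By \eqref{e:C}, some $G_{xy}\in N$ agrees with $F$ at $x$ and $y$.

For fixed $x$, finitely many of the open sets $\{z\mid d(F(z),G_{xy}(z))<\eps\}$ cover $X_0$. The join $G_x$ of the corresponding $G_{xy}$ satisfies $G_x(x)=F(x)$, and $F\le G_x^{+\eps}$ everywhere. Next, finitely many of the sets $\{z\mid d(F(z),G_x(z))<\eps\}$ cover $X_0$. The meet $G$ of the corresponding $G_x$ satisfies $G\le F^{+\eps}$. It also satisfies $F\le G^{+\eps}$, since shifts preserve meets. By \eqref{e:dist}, $N$ is dense in $\C(X)$. By Remark~\ref{r:complete}, it is closed.
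\end{proof}

Theorems~\ref{t:eta} and~\ref{t:e} together give the duality.

\begin{theorem}\label{t:duality}
For every finitely generated quasi-variety $\Q$ of lattice-based algebras, $\C$ and $\Spec$ form a dual equivalence between $\K(\Q)$ and $\Q_\infty$.
\end{theorem}

The next proposition shows that Theorem~\ref{t:main} is sharp in two respects. Its second part extends a result of \cite{AR} on $\PosComp$.

\begin{proposition}\label{p:sharp}\leavevmode
\begin{enumerate}
\item If $\K(\Q)^\op$ is equivalent to a variety, then $\Q$ is a variety.
\item If $\Q$ is nontrivial, then $\K(\Q)^\op$ is not locally finitely presentable.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Equivalence relations in $\Q_\infty$ are effective, so $\Q_\infty$ is closed under homomorphic images. If $B$ is a quotient of a member of $\Q_\fin$, then $|B|\in\Q_\infty$. Passing to vertices gives $B\in\Q$. By J\'onsson's Lemma, $\Q$ thus contains all subdirectly irreducible members of the variety that it generates.

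(2) Let $M\in\M$ have at least two elements. Let $T$ be a Stone space, with finite discrete quotients $T_i$. The algebra $C(T,|M|)$ of continuous maps is the directed colimit of the algebras $|M|^{T_i}$ in $\Q_\infty$. Indeed, their union is dense. By Remark~\ref{r:complete}, any $\Lg_0$-homomorphism from this union to a member of $\Q_\infty$ has a unique continuous extension. The extension preserves the finitary operations and limits, and hence $\delta$.

Let $N$ be finitely presentable in $\Q_\infty$, and choose $T$ with a continuous surjection onto $\Spec(N)(M)$. The induced homomorphism $N\to C(T,|M|)$ factors through some $|M|^{T_i}$. So $\Spec(N)(M)$ is finite. If $\Q_\infty$ were locally finitely presentable, $X(M)$ would be profinite for every compact model $X$. But $I(M)$ contains an arc.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Combine Theorems~\ref{t:duality}, \ref{t:axioms} and~\ref{t:finite} with Proposition~\ref{p:sharp}(2).
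\end{proof}

\section{Dualities that do not lift}\label{s:fail}

In this section $\V$ is any finitely generated congruence-distributive variety. Given a symmetric relation $R$ on a set $A$, call $a$ a \emph{loop} if $(a,a)\in R$, and \emph{universal} if $(a,b)\in R$ for all $b\in A$. We prove two necessary conditions for lifting.

\begin{theorem}\label{t:obstruction}
Suppose that $\V$ lifts, and let $A\in\V_\fin$ be nonempty.
\begin{enumerate}
\item Every automorphism of $A$ has a fixed point.
\item Let $R\le A^2$ be symmetric. If $R$ has a loop and all its loops are universal, then $R=A^2$.
\end{enumerate}
\end{theorem}

\subsection{A construction of compact models}

Let $Z$ be a compact Hausdorff space, let $z\mapsto A_z\in\V_\fin$ be locally constant, and let $P$ be a nonempty subalgebra of $\prod_{z\in Z}A_z$. Write $P_{\mathbf z}$ for the projection of $P$ to a finite tuple $\mathbf z$. We call $P$ \emph{admissible} if $P_{\mathbf z'}\supseteq P_{\mathbf z}$ for all $\mathbf z'$ sufficiently near any given $\mathbf z$. Each condition of the form $P_{\mathbf z}\subseteq R$ then defines a closed set of tuples.

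\begin{lemma}\label{l:XP}
Let $P$ be admissible. Let $X_P(B)$ be the set of homomorphisms $P\to B$ that depend on finitely many coordinates. These sets carry topologies that make $X_P$ a compact model. Composition with $z\mapsto\pr_z$ gives a bijection between morphisms $X_P\to Y$ and continuous maps $z\mapsto f(z)\in Y(A_z)$ such that $f(\mathbf z)\in Y(P_{\mathbf z})$ for all $\mathbf z$.
\end{lemma}
\begin{proof}
As a set-valued functor, $X_P$ is the directed union of the functors $\hom(P_{\mathbf z},-)$. So it preserves finite limits.

The kernel of a homomorphism $P_{\mathbf z}\to B$ is an intersection of at most $(\#B)^2$ meet-irreducible congruences. By distributivity, each of them contains the kernel of a coordinate projection. Fix $m\ge(\#B)^2$. Then each element of $X_P(B)$ has the form $h\circ\pr_{\mathbf z}$, where $\mathbf z$ has length at most $m$, $P_{\mathbf z}\subseteq R\le\prod A_{z_i}$, and $h\colon R\to B$ is a homomorphism.

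The triples $(\mathbf z,R,h)$ form a compact Hausdorff space, namely a finite disjoint union of closed subsets of powers of $Z$. Two triples give the same map exactly when
\[
P_{\mathbf z\mathbf z'}\subseteq\{(a,a')\in R\times R'\mid h(a)=h'(a')\}.
\]
This is a closed condition, so the quotient topology on $X_P(B)$ is compact Hausdorff. It is independent of $m$, because comparable compact Hausdorff topologies coincide. Hence homomorphisms $B\to B'$ induce continuous maps.

Apart from continuity, the last assertion is the Yoneda Lemma. The transformation associated with $f$ sends the class of $(\mathbf z,R,h)$ to $Y(h)f(\mathbf z)$, and so it is continuous exactly when $f$ is.
\end{proof}

A \emph{compact graph} is a compact Hausdorff space with a closed symmetric relation.

\begin{lemma}\label{l:graph}
Let $R\le A^2$ be symmetric, with a universal element $c$, and let $Y$ be regular injective in $\K(\V)$. Let $H$ be a closed induced subgraph of a compact graph $G$. Then every continuous graph homomorphism $H\to(Y(A),Y(R))$ extends to one on $G$.
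\end{lemma}
\begin{proof}
Let $P^G\le A^G$ consist of all graph homomorphisms $G\to(A,R)$, continuous or not. Partial homomorphisms extend by the value $c$. Hence $P^G_{\mathbf z}$ is defined by the conditions $a_i=a_j$ for $z_i=z_j$, and $(a_i,a_j)\in R$ for adjacent $z_i,z_j$. Equality and adjacency are closed, so $P^G$ is admissible. Write $X_G$ for the associated model. Since $Y$ preserves finite limits, morphisms $X_G\to Y$ correspond to continuous graph homomorphisms $G\to(Y(A),Y(R))$.

It remains to see that $X_H\to X_G$ is a regular monomorphism. Let $G'$ consist of two copies of $G$ glued along $H$. Then $P^{G'}$ is the kernel of the surjective restriction map $P^G\to P^H$. So $h\in X_G(B)$ equalizes the two morphisms $X_G\to X_{G'}$ exactly when it factors through $P^H$. The factor depends on finitely many coordinates, as one sees by extending with $c$. Thus $X_H$ is the equalizer.
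\end{proof}

\subsection{Two fixed point arguments}

\begin{proof}[Proof of Theorem~\ref{t:obstruction}]
In a variety, every algebra is a regular quotient of a free one. Hence every compact model is a regular subobject of a regular injective one. Let $Y$ be regular injective. Apply Lemma~\ref{l:graph} to the full relation on a nonempty $B\in\V_\fin$. It shows that $Y(B)$ is injective in $\KH$. So $Y(B)$ is a retract of a cube $[0,1]^\kappa$. In particular it is nonempty, and it has the fixed point property by Tychonoff's fixed point theorem.

(1) Suppose that an automorphism $\alpha$ of $A$ has no fixed point. The equalizer of $\alpha$ and the identity is empty, whereas $Y(\alpha)$ has a fixed point. So $Y(\varnothing)\ne\varnothing$. This property passes to regular subobjects, since $X(\varnothing)$ has at most one point for every model $X$. But it fails for $\hom(A,-)$, a contradiction.

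(2) Put $J=Y(A)$. Since $Y$ preserves finite limits, the relation $Y(R)$ on $J$ is symmetric and all its loops are universal. It has a loop, because the loops of $R$ form a nonempty algebra. Let $\mathcal HJ$ be the space of nonempty closed subsets of $J$, with the Vietoris topology. For $W\in\mathcal HJ$, put
\[
W^\perp=\{y\in J\mid(x,y)\in Y(R)\text{ for all }x\in W\}.
\]
This set is closed and contains the loops, so $W^\perp\in\mathcal HJ$.

We claim that $W\mapsto W^\perp$ is continuous. Upper semicontinuity holds because the relation $y\in W^\perp$ is closed. For lower semicontinuity, let $b\in W_0^\perp$. Make $\mathcal HJ\sqcup J$ a compact graph by joining each $W$ to its elements. The identity of $J$ and the assignment $W_0\mapsto b$ define a graph homomorphism on $\{W_0\}\sqcup J$. By Lemma~\ref{l:graph}, there is a continuous $s\colon\mathcal HJ\to J$ with $s(W_0)=b$ and $s(W)\in W^\perp$ for all $W$. This proves the claim.

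Next, $\mathcal HJ$ has the fixed point property. It is a retract of $\mathcal H([0,1]^\kappa)$, so it suffices to treat a continuous self-map $\Phi$ of the latter. For finite $F\subseteq\kappa$, let $r_F$ be the retraction onto $\mathcal H([0,1]^F)$ induced by setting the other coordinates to $0$. This last space is a compact metrizable absolute retract \cite{Woj}, so $r_F\Phi$ has a fixed point $W_F$. The maps $r_F$ converge uniformly to the identity. Hence any cluster point of $(W_F)$ is fixed by $\Phi$.

Consequently $W=W^\perp$ for some $W$. Every element of $W$ is a loop, and hence universal. So $W=W^\perp=J$, which means that $Y(R)=Y(A^2)$. If $X$ is a regular subobject of $Y$, then $X(R)=X(A^2)\cap Y(R)$. Thus $X(R)=X(A^2)$ for every compact model $X$. Taking $X=\hom(A^2,-)$ gives $R=A^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:boundary}(1)]
Sufficiency follows from Theorem~\ref{t:main}. Suppose that the clone of the algebra does not contain both $\land$ and $\lor$. By Post's classification \cite{Post}, one of the following holds.
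\begin{enumerate}
\item[(a)] The clone consists of affine functions, or of conjunctions and constants, or of disjunctions and constants.
\item[(b)] It commutes with negation.
\item[(c)] It preserves $\{0,1\}^2\setminus\{(1,1)\}$ or $\{0,1\}^2\setminus\{(0,0)\}$.
\end{enumerate}
Congruence distributivity excludes (a). In cases (b) and (c), the variety does not lift, by parts (1) and (2) of Theorem~\ref{t:obstruction}, respectively.
\end{proof}

For example, median algebras do not lift. Neither does the variety generated by $\{0,1\}$ with $\land$ and the majority operation.

\section{Discriminator varieties}\label{s:disc}

Let $\V$ be a finitely generated discriminator variety. We use the following standard facts \cite[Chapter~IV]{BS}. The variety has a majority term. Its subdirectly irreducible members are finite and simple, and their subalgebras with at least two elements are simple too. A subdirect product of two simple members is either their full product or the graph of an isomorphism.

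Let $\M$ consist of a one-element algebra $1$ and one copy of each simple member. We regard $\M$ as a category whose morphisms are the \emph{embeddings}.

\subsection{Compact models as systems of spaces}

A \emph{system} is a functor $Z\colon\M\to\KH$ such that $Z(1)$ is a point and the underlying set-valued functor is a coproduct of representables $\M(S,-)$. Points that generate a summand are called \emph{generic}. The group $\Aut(S)$ acts freely on the generic points of $Z(S)$. A \emph{subsystem} is a closed subfunctor that is a union of summands and contains $Z(1)$.

Call a compact model \emph{proper} if all its points have nonempty type. A model that is not proper is terminal, since $X(\varnothing)$ is then a point and $X(\varnothing)\times X(A)\cong X(\varnothing)$. It has no morphism to a proper model.

\begin{lemma}\label{l:systems}
Restriction to $\M$ is an equivalence between proper compact models and systems.
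\end{lemma}
\begin{proof}
Let $X$ be proper. Each $x\in X_0$ is $X(e)x'$, where $e$ is an embedding with image $\tp x$ and $x'$ has full type. By \eqref{e:type} and preservation of equalizers, the pair $(e,x')$ is unique up to a unique automorphism. So $X$ restricts to a system.

Let $\varphi$ be a natural transformation between the restrictions of two proper models. The decomposition above gives $\tp{\varphi x}\subseteq\tp x$. The type $\tp{x,y}$ is either $\tp x\times\tp y$ or the graph of an isomorphism. In the second case it is the image of a pair $(e,e')$ of embeddings, and $(x,y)=(X(e)w,X(e')w)$ for some $w$. In both cases $\tp{\varphi x,\varphi y}\subseteq\tp{x,y}$. By Lemma~\ref{l:morphisms}, restriction is full and faithful.

Finally, let $Z$ be a system, with summands $\M(S_j,-)$. Let $P\le\prod_SS^{Z(S)}$ be the algebra of all natural families of maps $Z(S)\to S$, continuous or not. Then $P\cong\prod_jS_j$. The projection $P_{z_1z_2}$ is the intersection of
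\begin{itemize}
\item the sets $\operatorname{im}e\times\operatorname{im}e'$ for which $(z_1,z_2)\in\operatorname{im}Z(e)\times\operatorname{im}Z(e')$, and
\item the sets $\operatorname{im}(e,e')$ for which $(z_1,z_2)\in\operatorname{im}(Z(e),Z(e'))$.
\end{itemize}
Indeed, it is contained in all of them and equal to one of them. These are finitely many closed conditions on $(z_1,z_2)$, so $P$ is admissible by the Baker--Pixley Theorem. By distributivity, each element of $X_P(S)$ factors through a unique $S_j$ by a unique embedding; constant maps use the factor $1$. Hence the natural continuous map $Z(S)\to X_P(S)$, $z\mapsto\pr_z$, is bijective, and so is a homeomorphism.
\end{proof}

\begin{lemma}\label{l:exact}
The regular subobjects of a proper model are its subsystems. Equivalence relations in $\K(\V)^\op$ are effective.
\end{lemma}
\begin{proof}
The transition maps of a system are injective, so equalizers are subsystems. Conversely, gluing two copies of a system along a subsystem gives a system, and the subsystem is the equalizer of the two inclusions.

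An equivalence relation on $X$ in $\K(\V)^\op$ gives a jointly epic pair $q_0,q_1\colon X\to Z$ with a common retraction. If $X$ is not proper, both maps are isomorphisms. Otherwise $Z$ is proper, and the images of the split monomorphisms $q_i$ are subsystems. The inclusion of their union is an epic regular monomorphism, so this union is $Z$. The retraction shows that $q_0x=q_1y$ implies $x=y$. Thus $Z$ consists of two copies of $X$ glued along the equalizer of $q_0$ and $q_1$. So $(q_0,q_1)$ is the cokernel pair of its equalizer.
\end{proof}

\subsection{An injective system}

We need the following theorem of Oliver \cite{Oliver}.
\begin{quote}
Let $G$ be a finite group. Let $\mathcal F$ be a nonempty family of subgroups, closed under conjugation and subgroups, such that $K\in\mathcal F$ whenever $H\trianglelefteq K$, $H\in\mathcal F$ and $K/H$ is solvable. Then there is a finite $G$-CW complex $D$ whose fixed set $D^H$ is contractible for $H\in\mathcal F$ and empty otherwise.
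\end{quote}
We also use that every finite $G$-CW complex is an equivariant neighbourhood retract in a finite-dimensional real representation of $G$ \cite{Jaworowski}.

\begin{lemma}\label{l:build}
Suppose that every automorphism of every $S\in\M$ has a fixed point. Then each finite system is a subsystem of a system $Y$ in which every $Y(S)$ is a contractible finite $\Aut(S)$-CW complex.
\end{lemma}
\begin{proof}
We enlarge the given system by attaching cells. Given a map $\alpha$ from the boundary of the $n$-ball $B^n$ to the $(n-1)$-skeleton of $Y(S)$, glue $\M(S,S')\times B^n$ to each $Y(S')$ along $(e,u)\mapsto Y(e)\alpha(u)$. For $S\ne1$, the result is a system of finite equivariant CW complexes, with $Y$ as a subsystem. This attaches one free $\Aut(S)$-cell to $Y(S)$, and changes no other $Y(S')$ with $\#S'\le\#S$.

We proceed by induction on $\#S$. It suffices to make $L=Y(S)$ contractible by attaching finitely many free $G$-cells, where $G=\Aut(S)$. Let $\mathcal F$ be the family of subgroups $H$ with $S^H\ne\varnothing$. Suppose that $H\in\mathcal F$ and $H\trianglelefteq K$, with $K/H$ cyclic. A generator of $K/H$ is an automorphism of $S^H$, so it has a fixed point, and $K\in\mathcal F$. By iteration, Oliver's theorem applies and gives a complex $D$.

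Let $H\ne1$. If $x$ is generic, then $Y(e)x\in L$ is fixed by $H$ exactly when $e$ factors through $S^H$. So $L^H$ is empty if $H\notin\mathcal F$. Otherwise it is a copy of $Y(S')$ with $S'\cong S^H$, which is contractible by induction.

Let $L'\subseteq L$ and $D'\subseteq D$ be the subcomplexes of points with nontrivial stabilizer. Both have stabilizers in $\mathcal F\setminus\{1\}$, and contractible fixed sets for all groups in this collection. So equivariant maps in both directions, and homotopies from their composites to the identities, can be constructed cell by cell. Choose a cellular $G$-homotopy equivalence $D'\to L'$, and let $E=L'\cup_{D'}D$. Then $E$ is contractible, and arises from $L'$ by attaching finitely many free cells.

The cells of $L$ outside $L'$ are free, so the inclusion $L'\to E$ extends to a cellular $G$-map $L\to E$. Its mapping cylinder relative to $L'$ is contractible, and arises from $L$ by attaching finitely many free cells.
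\end{proof}

\begin{lemma}\label{l:inj}
A system $Y$ as in Lemma~\ref{l:build} is regular injective in $\K(\V)$.
\end{lemma}
\begin{proof}
A model that is not proper has no regular subobject other than itself. So let $Z$ be a subsystem of a system $X$, and let $f\colon Z\to Y$. We extend $f$ to $X(S)$ by induction on $\#S$. Put $G=\Aut(S)$.

Naturality prescribes $f$ on the image of $X(e)$ for each non-surjective embedding $e\colon S'\to S$. These prescriptions agree with each other and with $f$ on $Z(S)$, as one checks on a generator of each summand. They define a continuous $G$-map on a closed invariant set $T\subseteq X(S)$, outside which $G$ acts freely.

Embed $Y(S)$ as an equivariant neighbourhood retract in a representation. By Tietze's theorem and averaging over $G$, the map extends equivariantly to a closed invariant neighbourhood $T'$ of $T$. The closure of $X(S)\setminus T'$ is covered by finitely many closed sets $U$ whose translates $gU$, $g\in G$, are pairwise disjoint. The space $Y(S)$ is a compact absolute retract. So we can extend over each $U$ in turn, and over its translates by equivariance.
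\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:boundary}(2)]
Necessity follows from Theorem~\ref{t:obstruction}(1). For sufficiency, let $Z$ be the finite system with two summands $\M(S,-)$ for each simple $S\in\M$. Lemmas~\ref{l:build} and~\ref{l:inj} give a regular injective $Y$ containing $Z$ as a subsystem.

Let $X$ be proper. Any two points of $X_0$ lie in a subsystem isomorphic to a subsystem of $Z$, and the resulting embedding into $Y$ extends to $X$. Hence the canonical map $X\to Y^{\hom(X,Y)}$ is injective and sends generic points to generic points. It is therefore an isomorphism onto a subsystem, and so a regular monomorphism. If $X$ is not proper, the canonical map is an isomorphism. Thus $Y$ is a regular cogenerator.

The category $\K(\V)$ is complete and well-powered and has a cogenerator, so it is cocomplete. A complete and cocomplete category with a regular projective regular generator and effective equivalence relations is equivalent to a variety (see \cite{Adamek} and \cite[Section~1]{AR}). By Lemma~\ref{l:exact}, this applies to $\K(\V)^\op$.
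\end{proof}

\begin{example}
There are varieties without lattice terms that lift. Let $G=A_5$, and let $S$ be the disjoint union of the sets $G/H$ for all proper subgroups $H$, equipped with all equivariant operations. (A similar use of $A_5$ appears in \cite{CK}.) The discriminator is equivariant, so $S$ generates a discriminator variety. There are no lattice terms, because $G$ would fix the top element.

Let $B\le S$ have at least two elements, listed without repetition in a tuple $b$, and let $H$ be the stabilizer of $b$. Every point of $S^H$ is the value at $b$ of an equivariant operation, so $B=S^H$. An automorphism $\alpha$ of $B$ commutes with the operation that is the first projection on the orbit $Gb$ and the second projection elsewhere. Hence $\alpha b=gb$ for some $g\in G$, and $g$ normalizes $H$. Proper subgroups of $A_5$ are solvable, so $\langle H,g\rangle$ is solvable, and therefore proper. It fixes a point of $S$, which is a fixed point of $\alpha$. By Theorem~\ref{t:boundary}(2), the variety lifts.
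\end{example}

\section{Conclusions}

For every finitely generated quasi-variety $\Q$ of lattice-based algebras, the order complex induces a dual equivalence between $\K(\Q)$ and $\Q_\infty$. The class $\Q_\infty$ is a variety exactly when $\Q$ is, and it then has a finite equational axiomatization with one infinitary operation. The algebraic nature of $\KH^\op$ and $\PosComp^\op$ is the case of the two-element Boolean algebra and of the two-element bounded lattice.

Outside the lattice-based setting, lifting is constrained by fixed point properties of absolute retracts. The obstructions of Theorem~\ref{t:obstruction} are the only ones for the two classes in Theorem~\ref{t:boundary}. We do not know a criterion that covers all finitely generated varieties with a near-unanimity term.

\begin{thebibliography}{99}\small
\bibitem{Abb} M.~Abbadini. The dual of compact ordered spaces is a variety. \emph{Theory Appl. Categ.} 34, 2019.
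\bibitem{Thesis} M.~Abbadini. \emph{On the axiomatisability of the dual of compact ordered spaces}. Ph.D. thesis, Universit\`a degli Studi di Milano, 2021. arXiv:2501.06772.
\bibitem{AH} M.~Abbadini and D.~Hofmann. The dual of separated metric compact Hausdorff spaces is an infinitary variety of algebras. arXiv:2611.20113, 2026.
\bibitem{AMS} M.~Abbadini, V.~Marra and L.~Spada. An equational axiomatisation of metrically complete lattice-ordered groups. arXiv:2611.41311, 2026.
\bibitem{AR} M.~Abbadini and L.~Reggio. On the axiomatisability of the dual of compact ordered spaces. \emph{Appl. Categ. Structures} 28, 2020.
\bibitem{Adamek} J.~Ad\'amek. On quasivarieties and varieties as categories. \emph{Studia Logica} 78, 2004.
\bibitem{AdR} J.~Ad\'amek and J.~Rosick\'y. \emph{Locally presentable and accessible categories}. Cambridge University Press, 1994.
\bibitem{BP} K.~A. Baker and A.~F. Pixley. Polynomial interpolation and the Chinese remainder theorem for algebraic systems. \emph{Math. Z.} 143, 1975.
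\bibitem{Bergman} G.~M. Bergman. Simplicial complexes with lattice structures. \emph{Algebr. Geom. Topol.} 17, 2017.
\bibitem{BS} S.~Burris and H.~P. Sankappanavar. \emph{A course in universal algebra}. Springer, 1981.
\bibitem{CK} C.~Carvalho and A.~Krokhin. On algebras with many symmetric operations. \emph{Internat. J. Algebra Comput.} 26, 2016.
\bibitem{CD} D.~M. Clark and B.~A. Davey. \emph{Natural dualities for the working algebraist}. Cambridge University Press, 1998.
\bibitem{Duskin} J.~Duskin. Variations on Beck's tripleability criterion. In \emph{Reports of the Midwest Category Seminar III}. Springer, 1969.
\bibitem{Freyd} P.~Freyd. Algebraic real analysis. \emph{Theory Appl. Categ.} 20, 2008.
\bibitem{HNN} D.~Hofmann, R.~Neves and P.~Nora. Generating the algebraic theory of $C(X)$: the case of partially ordered compact spaces. \emph{Theory Appl. Categ.} 33, 2018.
\bibitem{Isbell} J.~Isbell. Generating the algebraic theory of $C(X)$. \emph{Algebra Universalis} 15, 1982.
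\bibitem{Jaworowski} J.~Jaworowski. Extensions of $G$-maps and Euclidean $G$-retracts. \emph{Math. Z.} 146, 1976.
\bibitem{Jonsson} B.~J\'onsson. Algebras whose congruence lattices are distributive. \emph{Math. Scand.} 21, 1967.
\bibitem{KW} K.~Keimel and H.~Werner. Stone duality for varieties generated by quasi-primal algebras. \emph{Mem. Amer. Math. Soc.} 148, 1974.
\bibitem{KMJ} A.~Kurz, M.~A. Moshier and A.~Jung. From zero-dimensional to continuous dualities: a double-categorical account. arXiv:2610.07695, 2026.
\bibitem{MR} V.~Marra and L.~Reggio. Stone duality above dimension zero: axiomatising the algebraic theory of $C(X)$. \emph{Adv. Math.} 307, 2017.
\bibitem{Nachbin} L.~Nachbin. \emph{Topology and order}. Van Nostrand, 1965.
\bibitem{Oliver} R.~Oliver. Smooth compact Lie group actions on disks. \emph{Math. Z.} 149, 1976.
\bibitem{Post} E.~L. Post. \emph{The two-valued iterative systems of mathematical logic}. Princeton University Press, 1941.
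\bibitem{Woj} M.~Wojdys{\l}awski. R\'etractes absolus et hyperespaces des continus. \emph{Fund. Math.} 32, 1939.
\end{thebibliography}

\end{document}
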